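\documentclass[10pt]{amsproc}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shZ}{\mathcal{Z}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Tors}{\mathrm{Tors}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dlog}{dlog}

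\begin{document}

\title[Log Hodge groups via vertex frames]
{Log Hodge groups of hypersurface type\\ via vertex frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruddat's theorem on the log Hodge groups of a toric log
Calabi-Yau space of hypersurface type, including the exactness of the barycentric
complex, the formula for the $E_1$ term and the degeneration at $E_2$. The proof
uses one intrinsic Koszul complex on each stratum and needs no local models for
the log singularities. The degeneration comes from a canonical splitting of the
Jacobian ring of a simplex, which also closes a gap in the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hodge numbers of a Calabi-Yau variety can often be read off from the central
fibre $X$ of a toric degeneration, provided that one remembers its log structure.
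Gross and Siebert \cite{GS1} attach to $X$ an integral affine manifold with
singularities $B$. Under a strong form of their simplicity condition, they
identify the log Hodge groups $H^q(X,\Omega^r)$ with the affine Hodge groups
$H^q(B,i_*\ext^r\check\Lambda\otimes\kk)$, see \cite{GS2}. Ruddat \cite{Ru}
treated spaces of hypersurface type. For these, the Jacobian rings of the log
singular locus make further contributions, his log twisted sectors. His main
theorem is the following. Its precise form is Theorem~\ref{main} below.

\begin{theorem}[Ruddat]
Let $X$ be a toric log Calabi-Yau space of hypersurface type.
\begin{itemize}
\item[a)] The groups $H^\bullet(X,\Omega^r)$ are the limit of a spectral sequence
whose $E_1$ term is built from monodromy invariant forms on $B$ and Jacobian rings.
\item[b)] If the Newton polytopes of the log singular locus are simplices, then
$E_2=E_\infty$, and the bottom row consists of the affine Hodge groups.
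\end{itemize}
\end{theorem}

Our proof rests on one observation. Each component $X_v$ of $X$ provides a frame
$L_v$ of log $1$-forms. On a stratum where the log singular locus has the
equation $f$, any two frames differ by constant multiples of $df/f$. So they are
hyperplanes in a single vector space of rational forms,
\[
\hat L=L_v\oplus\kk\cdot df/f .
\]
Over the function field, the elements of a basis of $\hat L$ satisfy exactly one
linear relation. The Koszul complex of this relation resolves the sheaf of forms
that are regular in every frame. This shortens the argument in three ways.
\begin{enumerate}
\item The sheaf is a vector bundle, so the exactness of the barycentric complex
reduces to the case of structure sheaves. This replaces the inner monodromy
polytopes and the local models of \cite[\S2]{Ru}, as well as the local
calculations of \cite[\S3.1]{GS2} that are invoked there.
\item No vertex is singled out. This replaces the decomposition of log forms and
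the change of vertex isomorphisms of \cite[\S\S3.4, 4.1, 4.2]{Ru}.
\item The $E_1$ term can be read off from the complex without finding generators
for the monodromy invariants as in \cite[\S4.3]{Ru}.
\end{enumerate}

Part b) requires a complement to the Jacobian ideal that is compatible with
restriction to strata. The complement proposed in \cite{Ru} works for Fermat
equations, but not for all non-degenerate ones (Remark~\ref{box}). We construct
one that always works. It is canonical, and so we also obtain a canonical
decomposition of $H^k(X,\Omega^r)$ into its $E_2$ terms.

Several ingredients come from earlier work. The frames, their transition formula
and the barycentric complex are due to Gross and Siebert \cite[\S3]{GS2}. So is
the description of the terms of that complex as intersections over vertices,
which they deduce from local models and which we turn into a definition. Our
Koszul complex is an intrinsic form of Ruddat's complex $Q^\bullet$
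\cite[\S4.1]{Ru}. The plan of proving b) by means of a subcomplex with zero
vertical differential is also his \cite[\S4.5]{Ru}. Lemma~\ref{regular} goes back
to Kouchnirenko \cite{Ko} and Batyrev \cite{Ba}. Borisov and Mavlyutov decompose
monoid rings non-canonically according to faces, using the theory of Bressler and
Lunts, see \cite{BM} and \cite[\S3]{Bo}. Proposition~\ref{split} is an elementary
and canonical version of this for simplices. The later papers \cite{FFR} and
\cite{FZ} concern a different spectral sequence, the one from log Hodge to log de
Rham cohomology. We know of no proof of the theorem other than Ruddat's.

The paper is organized as follows. Section~1 contains the definitions, the facts
that we take from \cite{GS1} and the statement. In Section~2 we compare the frames
(2.1) and relate them to monodromy (2.2). Section~3 deals with a single toric
hypersurface, its Koszul complex (3.1) and the complement (3.2). In Section~4 we
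construct the resolution (4.1), prove a) (4.2--4.4) and prove b) (4.5).

\section{Definitions and the central result}

As in \cite{GS2}, the field $\kk$ is algebraically closed of characteristic zero,
see Remark~\ref{char}.

\subsection{Non-degenerate divisors}\label{nondeg}
Let $Y$ be a complete toric variety with character lattice $M$, and let $Z$ be an
effective Cartier divisor, possibly empty, such that $\shO_Y(Z)$ is globally
generated. Let $\Xi$ be its Newton polytope and $f=\sum_{m\in\Xi\cap M}c_mz^m$ an
equation. One calls $Z$ \emph{non-degenerate} if $c_m\ne0$ for all vertices $m$
of $\Xi$ and the intersection of $Z$ with each torus orbit is smooth or empty.
The first condition says that $Z$ contains no torus fixed point.

The graded ring $S(Z)=\bigoplus_{l\ge0}\Gamma(Y,\shO_Y(lZ))$ is the monoid ring
of the cone over $\Xi$. In degree $l$ it has the basis of \emph{monomials}
$z^m/f^l$ with $m\in l\Xi\cap M$. The Jacobian ideal $J(Z)$ is generated by the
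elements $\sum_m\lambda(m)c_mz^m/f$ of degree one, where $\lambda$ runs through
the affine functions on $\Xi$. The \emph{Jacobian ring} is $R(Z)=S(Z)/J(Z)$. In
particular, $R(\emptyset)=\kk$.

If $Y'\subseteq Y$ is an orbit closure, then $Z'=Z\cap Y'$ is a non-degenerate
divisor on $Y'$. Its Newton polytope is a face $\Xi'$ of $\Xi$, and every face
arises in this way. The restriction $S(Z)\to S(Z')$ is the quotient by the
monomials outside the cone over $\Xi'$.

\subsection{Toric log Calabi-Yau spaces of hypersurface type}
Let $X$ be a positive toric log Calabi-Yau space \cite[Defs.~4.3, 4.19]{GS1} with
dual intersection complex $(B,\SP)$. We write $\Delta\subset B$ for the
discriminant locus, $i:B\setminus\Delta\to B$ for the inclusion and
$\check\Lambda$ for the local system of integral cotangent vectors. The letters
$v,w$ denote vertices, $\omega$ denotes edges and $\sigma$ denotes maximal cells.
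Face inclusions are written as morphisms, and sums over faces run over morphisms,
so that cells may intersect themselves.

A cell $\tau$ gives a complete toric variety $X_\tau$ with open orbit
$\Int X_\tau$, boundary $D_\tau$ and a finite map $q_\tau:X_\tau\to X$. A morphism
$\tau\to\tau'$ embeds $X_{\tau'}$ into $X_\tau$ as an orbit closure, by a toric
map composed with a torus translation. Restrictions to $X_{\tau'}$ and
intersections with $X_{\tau'}$ are taken along this embedding. The torus fixed
points $x_\sigma$ of $X_\tau$ correspond to the morphisms $\tau\to\sigma$. The log
singular locus $\shZ\subset X$ is the union of effective Cartier divisors
$\widetilde Z_\omega\subset X_\omega$, and it contains no stratum.

We use the following parts of the construction of $X$. See
\cite[Constr.~2.15, Thms.~3.22, 3.27]{GS1}, or the notational summary of
\cite{GS2}. Let $M_\sigma$ be the stalk of $\check\Lambda$ in the interior of
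$\sigma$.
\begin{itemize}
\item[(F1)] The space $X$ is covered by \'etale charts $V(\sigma)$, where
$V(\sigma)$ is the boundary of the affine toric variety of the cone over
$\sigma$. Its coordinate ring has a basis $z^m$, $m\in M_\sigma$. Its stratum
$V_\tau$, for $\tau\to\sigma$, is the affine toric chart of $X_\tau$ at
$x_\sigma$. The monomial $z^m$ is non-zero on $V_\tau$ if and only if $\tau$ lies
in the face of $\sigma$ where $m$ is minimal. The character lattice of $X_v$ is
the stalk $\check\Lambda_v$. Up to constant factors, the characters of $V_v$ and
of $X_v$ are matched by the parallel transport $M_\sigma\to\check\Lambda_v$.
\item[(F2)] As a log space over the standard log point, $X\setminus\shZ$ is
\'etale locally the reduced toric boundary $\{z^\rho=0\}$ of an affine toric
variety $\Spec\kk[\Pi]$.
\item[(F3)] Let $\omega\to\sigma$ be an edge, let $d_\omega$ be the primitive
vector pointing from its vertex $v$ to its vertex $w$, and let
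$\langle m,d_\omega\rangle=1$. Near the open orbit of $V_\omega$, the chart is
$\Spec\kk[\omega^\perp][x,y]/(xy)$, with $x=z^m$ on $V_v$ and $y=z^{-m}$ on $V_w$.
Away from $\shZ$, the log structure there is that of the family
$xy=\tilde f\,t^{\ell}$. Here $\ell$ is the length of $\omega$, and $\tilde f$
generates the ideal of $\widetilde Z_\omega$ in $V_\omega$.
\end{itemize}

\begin{definition}[{\cite[Def.~1.1]{Ru}}]
The space $X$ is of \emph{hypersurface type} if
\begin{enumerate}
\item for each $\omega$, one has $\widetilde Z_\omega=a_\omega Z_\omega$ with an
integer $a_\omega\ge1$ and a non-degenerate $Z_\omega$, and
\item for each $\tau$, the non-empty divisors among the $Z_\omega\cap X_\tau$,
$\omega\to\tau$, are all equal.
\end{enumerate}
We denote this common divisor by $Z_\tau$, and put $Z_\tau=\emptyset$ if there is
none. Its Newton polytope is denoted by $\check\Delta_\tau$.
\end{definition}

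For $e:\tau\to\tau'$ put $Z_e=Z_\tau\cap X_{\tau'}$. We call $e$ \emph{singular}
if $Z_e\neq\emptyset$. In that case $Z_e=Z_{\tau'}$ by (2). It follows that
\begin{equation}\label{comp}
e'\circ e\text{ is singular}\quad\Longleftrightarrow\quad
e\text{ and }e'\text{ are singular.}
\end{equation}

\subsection{The spectral sequence}\label{specseq}
The simplices of the barycentric subdivision of $\SP$ are the chains
$s=(\tau_0\to\dots\to\tau_p)$ of proper inclusions. Let $W_s$ be the open star of
$s$, that is, the union of the open simplices that have $s$ as a face. A morphism
$e$ is an edge or a vertex of the subdivision, so it also has a star $W_e$.
Whenever we sum over chains, $e$ denotes the composite $\tau_0\to\tau_p$.

The locus $\Delta$ is a subcomplex that avoids the vertices of $\SP$ and the
barycentres of the maximal cells. Hence the sheaves
\[
\shF^j=i_*\ext^j\check\Lambda\otimes\kk
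\]
are constant on open simplices. A sheaf with this property has no higher
cohomology on $W_s$, and its sections over $W_s$ form its stalk at any interior
point of $s$ (cf.\ \cite[Prop.~8.1.4]{KS}). Therefore the \v Cech complex
$\bigoplus_{\dim s=p}\Gamma(W_s,\shF^j)$ computes $H^p(B,\shF^j)$, and
\begin{equation}\label{wedge}
\Gamma(W_e,\ext^j\shF^1)=\ext^j\,\Gamma(W_e,\shF^1).
\end{equation}

Let $\Omega^r$ be the direct image on $X$ of the sheaf of log $r$-forms of
$X\setminus\shZ$ over the standard log point. Let $\kappa_\tau$ be the inclusion
of the complement of $D_\tau\cap q_\tau^{-1}(\shZ)$ into $X_\tau$. The
\emph{barycentric complex} of \cite{GS2} is given by
\[
\Omega^r_\tau=\kappa_{\tau*}\kappa_\tau^*(q_\tau^*\Omega^r/\Tors),\qquad
\SC^p(\Omega^r)=\bigoplus_{\tau_0\to\dots\to\tau_p}
q_{\tau_p*}\big(\Omega^r_{\tau_0}|_{X_{\tau_p}}/\Tors\big),
\]
where $\Tors$ stands for the torsion subsheaf. The differential is
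$(d\alpha)_{\tau_0\dots\tau_{p+1}}
=\sum_k(-1)^k\alpha_{\tau_0\dots\widehat{\tau_k}\dots\tau_{p+1}}$, each term being
read as a rational form on $X_{\tau_{p+1}}$. The next theorem contains
\cite[Thm.~1.6]{Ru}.

\begin{theorem}\label{main}
Let $X$ be of hypersurface type and let $r\ge0$.
\begin{itemize}
\item[a)] The complex $\SC^\bullet(\Omega^r)$ is a resolution of $\Omega^r$. In
the resulting spectral sequence
$E_1^{p,q}=H^q(X,\SC^p(\Omega^r))\Rightarrow H^{p+q}(X,\Omega^r)$, one has
\begin{align*}
E_1^{p,0}&=\bigoplus_{\tau_0\to\dots\to\tau_p}\Gamma(W_e,\shF^r),\\
E_1^{p,q}&=\bigoplus_{\tau_0\to\dots\to\tau_p}R(Z_e)_q\otimes
\frac{\Gamma(W_e,\shF^{r+q})}{\Gamma(W_e,\ext^{r+q}\shF^1)}\qquad\text{for }q>0.
\end{align*}
The differential $d_1$ is the alternating sum of the restriction maps, and
$E_2^{p,0}=H^p(B,\shF^r)$.
\item[b)] If all $\check\Delta_\omega$ are simplices, then the spectral sequence
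degenerates at $E_2$, and there is a canonical isomorphism
$H^k(X,\Omega^r)\cong\bigoplus_{p+q=k}E_2^{p,q}$.
\end{itemize}
\end{theorem}

The restriction maps between the spaces $\Gamma(W_e,\shF^j)$ are described in
Lemma~\ref{invariant}.

\section{Frames for log differential forms}

\subsection{Change of frame}
Put $L_v=\check\Lambda_v\otimes\kk$. On $\Int X_v$, log forms are ordinary forms,
and $m\mapsto dz^m/z^m$ trivializes them. This trivialization extends to an
isomorphism
\[
\shO_{X_v}\otimes L_v\cong q_v^*\Omega^1\qquad\text{away from }\shZ .
\]
Indeed, in a model (F2) the component is $\Spec\kk[\Pi']$ for a facet $\Pi'$ of
$\Pi$. Since the boundary is reduced, we have
$\Pi^{\rm gp}/\ZZ\rho=(\Pi')^{\rm gp}$. So $q_v^*\Omega^1$ is the sheaf of forms
with log poles along $D_v$, and that sheaf is $\shO_{X_v}\otimes L_v$.

Let $G_\tau$ be the generic stalk of $q_\tau^*\Omega^1$. It is a vector space over
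the function field $\kk(X_\tau)$. Each $v\to\tau$ gives an embedding
$L_v\subset G_\tau$ with $\kk(X_\tau)\otimes L_v=G_\tau$. We call $L_v$ the
\emph{frame} of $v$ on $X_\tau$.

Choose $\tau\to\sigma$. For $m\in M_\sigma$, let $m_v\in L_v\subset G_\tau$ be its
parallel transport to $v$. Let $f=\sum c_mz^m$ generate the ideal of $Z_\tau$ in
$V_\tau$. Its exponents lie in $\tau^\perp\subseteq M_\sigma$, and $c_0\neq0$.

\begin{lemma}[cf.\ {\cite[Lemma~3.13]{GS2}}]\label{frames}
For $m\in\tau^\perp$, the form $m_v\in G_\tau$ does not depend on $v$, and we
denote it by $m$. Put
\[
\eta=\frac{df}{f}=\sum_m\frac{c_mz^m}{f}\,m\ \in G_\tau .
\]
If $\omega\to\tau$ is an edge from $v$ to $w$, then for all $m\in M_\sigma$,
\begin{equation}\label{change}
m_v-m_w=b\,\langle m,d_\omega\rangle\,\eta,\qquad
b=\begin{cases}a_\omega&\text{if }\omega\to\tau\text{ is singular,}\\
0&\text{otherwise.}\end{cases}
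\end{equation}
\end{lemma}

\begin{proof}
We first work on $V_\omega$ and use (F3). For $m\in\omega^\perp$, the function
$z^m$ is a unit on both branches, so $m_v=m_w$. For $\langle m,d_\omega\rangle=1$,
we get $m_v-m_w=\dlog x+\dlog y=d\tilde f/\tilde f$, since $\dlog t=0$. By
linearity, $m_v-m_w=\langle m,d_\omega\rangle\,d\tilde f/\tilde f$ for all $m$.
This holds generically, hence on all of $V_\omega\setminus\shZ$, and we may
restrict it to $V_\tau$. The units on $V_\tau$ are constant, so
$\tilde f|_{V_\tau}$ is a constant multiple of $f^b$. This gives \eqref{change}.
The first claim follows because the edge graph of $\tau$ is connected.
\end{proof}

If $e:\tau\to\tau'$ is not singular, then no composite
$\omega\to\tau\to\tau'$ is singular, by \eqref{comp}. Hence
\begin{equation}\label{agree}
e\text{ not singular}\quad\Longrightarrow\quad
\text{the frames of all }v\to\tau\text{ coincide on }X_{\tau'}.
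\end{equation}

\begin{remark}\label{char}
The characteristic is not specified in \cite{Ru}, but the theorem needs an
assumption on it. In characteristic two, consider the central fibre of
$x_0x_1x_2x_3=tF$ in $\PP^3$, where $F$ is a general quartic or
$(x_0+\dots+x_3)^4$. Both give the same $B$, with $a_\omega=1$ and $a_\omega=4$
respectively. By \eqref{change}, $h^0(\Omega^1_\omega)$ is $1$ in the first case
and $2$ in the second. So $E_1^{0,0}$ is not determined by $B$.
\end{remark}

\subsection{Monodromy invariant forms}
For $e:\tau\to\tau'$ put
\[
I^j_e=\bigcap_{v\to\tau}\ext^jL_v\ \subset\ \ext^jG_{\tau'} .
\]

\begin{lemma}\label{invariant}
If the chain $s=(\tau\to\dots\to\tau')$ has the composite $e$, then
$\Gamma(W_s,\shF^j)=I^j_e$. In particular, this space equals $\Gamma(W_e,\shF^j)$.
Restriction to the star of a longer chain corresponds to restriction of forms.
\end{lemma}

\begin{proof}
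Consider the stars of the chains $v\to s$ and $s\to\sigma$, where an identity
arrow is to be omitted. They are contractible, they avoid $\Delta$, and they cover
$W_s$ up to a subcomplex of codimension two. Two stars of the same kind are
disjoint, and two of different kinds meet in the star of $v\to s\to\sigma$. So a
section over $W_s$ is a tuple $(\alpha_v)\in\bigoplus_{v\to\tau}\ext^jL_v$ whose
entries have the same parallel transport to $\sigma$, for each $\tau'\to\sigma$.
Restriction to a smaller star forgets some entries.

We apply Lemma~\ref{frames} on $X_{\tau'}$. The form $\eta$ belonging to $\sigma$
vanishes at $x_\sigma$, so all $m_v$ have the same value there. The condition on
the tuple therefore says that the forms $\alpha_v$ agree at every torus fixed
point of $X_{\tau'}$.

It remains to see that they then agree everywhere. Fix $\sigma$, and let $\omega$
be an edge of $\tau$ from $v$ to $w$. By \eqref{change} we have
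$\alpha_v-\alpha_w=\eta\wedge\gamma$, where
$\gamma=b\,\iota(d_\omega)\alpha_w\in\ext^{j-1}L_w$ and $\iota$ denotes
contraction. The values of $\eta$ at the fixed points are the vertices of
$\check\Delta_{\tau'}$. So $m\wedge\gamma=0$ holds for all vertices $m$, hence for
all lattice points $m$ of this polytope. Thus $\eta\wedge\gamma=0$.
\end{proof}

\section{Koszul cohomology}

In this section, $Y$, $Z$, $\Xi$ and $f$ are as in \S\ref{nondeg}, with $Z$
non-degenerate. We write $S$, $J$, $R$ for $S(Z)$, $J(Z)$, $R(Z)$, and put
$d=\dim\Xi$.

\subsection{The Koszul complex of a divisor}\label{kos}
Let $\hat T\subseteq(M\oplus\ZZ)\otimes\kk$ be the span of the vectors
$\hat m=(m,1)$ for $m\in\Xi\cap M$. It has dimension $d+1$. Put
\begin{equation}\label{theta}
\theta=\sum_m\frac{c_mz^m}{f}\otimes\hat m\ \in\ S_1\otimes\hat T .
\end{equation}
The components $\theta_0,\dots,\theta_d$ of $\theta$ in any basis of $\hat T$
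generate $J$. The restriction of $\theta$ to an orbit closure $Y'$ is the
corresponding element for $Z\cap Y'$.

\begin{lemma}\label{regular}
The $\theta_k$ generate $\shO_Y(Z)$ and form a regular sequence in $S$. The ring
$R$ has finite dimension over $\kk$.
\end{lemma}

\begin{proof}
A common zero of the $\theta_k$ on an orbit would be a singular point of the
intersection of $Z$ with that orbit, so there is none. Since $Y\to\Proj S$ is
surjective, $R$ has finite dimension. Thus the $d+1$ elements $\theta_k$ are a
homogeneous system of parameters of $S$. They form a regular sequence because
normal affine monoid rings are Cohen--Macaulay, by Hochster's theorem
\cite[Thm.~6.3.5]{BH}.
\end{proof}

\begin{lemma}\label{koszul}
Let $N$ be a finitely generated free graded $\ext\hat T$-module, and put
$N'=\{\beta\in N\mid\hat T\wedge\beta=0\}$.
\begin{itemize}
\item[a)] For each integer $c$, the sheaves $\shO_Y(lZ)\otimes N^{c+l}$,
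$l\in\ZZ$, form an exact complex under $\theta\wedge$.
\item[b)] The subspace $S\otimes N'$ of the complex $(S\otimes N,\theta\wedge)$
consists of cocycles, and its inclusion induces an isomorphism from $R\otimes N'$
onto the cohomology.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $N=\ext\hat T$, so that $N'=\ext^{d+1}\hat T$. In a) we locally
have the Koszul complex of a sequence that generates the unit ideal, and this is
exact. In b) we have the Koszul complex of a regular sequence. Its only cohomology
is the quotient ring, in the top exterior degree. See \cite[\S1.6]{BH}.
\end{proof}

\subsection{Jacobian rings of simplices}

\begin{proposition}\label{split}
If $\Xi$ is a simplex, there is a canonical graded subspace $A(Z)\subseteq S(Z)$
that maps isomorphically onto $R(Z)$. It is compatible with toric isomorphisms and
torus translations, and restriction to an orbit closure $Y'$ maps $A(Z)$ into
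$A(Z\cap Y')$.
\end{proposition}

\begin{proof}
Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of $\Xi$, extended
linearly to the cone over $\Xi$. We take $\theta_k=\sum_m\lambda_k(m)c_mz^m/f$.
Define the \emph{support} of a monomial to be the set of those $k$ for which
$\lambda_k$ is positive on its exponent. The support of a product is the union of
the supports, and every monomial in $\theta_k$ has $k$ in its support.

Let $K=\bigoplus_{\nu\subseteq\{0,\dots,d\}}S\,\epsilon_\nu$ be the homological
Koszul complex, with
$\partial\epsilon_\nu=\sum_{k\in\nu}\pm\theta_k\epsilon_{\nu\setminus\{k\}}$.
Its only homology is $H_0(K)=R$, by Lemma~\ref{regular}. For a monomial $u$,
define the support of $u\epsilon_\nu$ to be $\operatorname{supp}(u)\cup\nu$. The
differential can only enlarge supports. So the size of the support gives a
decreasing filtration of $K$ by subcomplexes. The associated graded complex is a
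direct sum $\bigoplus_FK_F$ over the subsets $F\subseteq\{0,\dots,d\}$, where
$K_F$ has the $u\epsilon_\nu$ of support $F$ as a basis. If the vertices indexed by
$F$ lie in the face belonging to $Y'$, then restriction identifies $K_F$ with the
corresponding complex for $Z\cap Y'$.

We claim that each $K_F$ has homology only in degree zero. This is clear for
$K_\emptyset=\kk$. For the other proper subsets $F$ it holds by induction on $d$.
For the full set $F$, the complex $K_F$ is a subcomplex of $K$, and $K/K_F$ is
filtered by the complexes already treated. In the exact sequence
\[
H_{j+1}(K/K_F)\longrightarrow H_j(K_F)\longrightarrow H_j(K),
\]
both outer terms therefore vanish for $j>0$. This proves the claim. It follows
that the induced filtration of $R$ has the associated graded space
$\bigoplus_FH_0(K_F)$.

Let $S_F$ be the span of the monomials of support $F$. The finite-dimensional
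space $H_0(K_F)$ is a graded quotient of $S_F$. So there is a finite, non-zero
number of sets of monomials that map to a basis of it. Each such set spans the
image of a graded section $H_0(K_F)\to S_F$. The average of these sections is again
a graded section. Let $A_F$ be its image, and put $A(Z)=\bigoplus_FA_F$. The map
$A(Z)\to R$ is an isomorphism on associated graded spaces, hence an isomorphism.

The space $A_F$ depends only on $K_F$ and on the lines spanned by the monomials,
so it is compatible with toric isomorphisms and torus translations. Restriction to
$Y'$ either kills $S_F$, or identifies $K_F$, and with it $A_F$, with its
counterpart for $Z\cap Y'$.
\end{proof}

\begin{remark}\label{box}
In \cite[Prop.~3.17]{Ru} it is asserted that the monomials with all $\lambda_k<1$
form a basis of $R$ for every non-degenerate $Z$, and the degeneration is deduced
from this. The assertion fails for the plane cubic
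\[
F=x^3+8(y+z)^3+(y-z)^3 .
\]
This curve is smooth, avoids the three fixed points and meets each coordinate line
in three distinct points. So it is non-degenerate. The derivatives $F_y$ and $F_z$
span the same space as $(y+z)^2$ and $(y-z)^2$, and this space contains $yz$.
Hence $x^2y^2z^2$ is a linear combination of $x^2z\cdot yF_y$ and
$x^2y\cdot zF_z$, and it vanishes in $R_2$. Its barycentric coordinates are
$(\frac23,\frac23,\frac23)$.
\end{remark}

\section{The cohomology of the barycentric complex}

\subsection{A resolution on each stratum}
For $\alpha\in\ext^rG_\tau$ and $v\to\tau$, let
$\alpha_v\in\kk(X_\tau)\otimes\ext^rL_v$ be the expression of $\alpha$ in the
frame of $v$.

\begin{definition}
Let $\shE^r_\tau$ be the sheaf on $X_\tau$ of those $\alpha\in\ext^rG_\tau$ for
which all $\alpha_v$ have regular coefficients. We embed it into
$\shO_{X_\tau}\otimes\bigoplus_{v\to\tau}\ext^rL_v$ by $\alpha\mapsto(\alpha_v)$.
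\end{definition}

Away from $\shZ$, this sheaf is $q_\tau^*\Omega^r$. We now define a complex
$\shQ^\bullet_\tau$ that will resolve it. If $Z_\tau=\emptyset$, then
$\shE^r_\tau$ is a trivial bundle by \eqref{agree}, and we let $\shQ^\bullet_\tau$
be this bundle, placed in degree zero.

Suppose that $Z_\tau\ne\emptyset$. Then $\eta$ has a pole in every frame, so
$\eta\notin L_v$. Consider the $\kk$-subspaces
\[
\hat L=L_v\oplus\kk\eta,\qquad U=\bigcap_{v\to\tau}L_v,\qquad
\hat U=U\oplus\kk\eta
\]
of $G_\tau$. By \eqref{change}, $\hat L$ does not depend on $v$. Let
$h_v:\hat L\to\kk$ be the linear form with kernel $L_v$ and $h_v(\eta)=1$. Since
$\tau^\perp\subset U$, we can embed the space $\hat T$ of $Z_\tau$ into $\hat U$ by
\[
\hat m\longmapsto\eta-m=\dlog(f/z^m).
\]
Then \eqref{theta} becomes an element $\theta\in S(Z_\tau)_1\otimes\hat U$ with
$h_v(\theta)=1$ for all $v$. The evaluation map
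$\kk(X_\tau)\otimes\hat L\to G_\tau$ sends $\theta$ to $\eta-\eta=0$. Its kernel
has dimension one, so it is spanned by $\theta$.

Another choice of $\sigma$ multiplies $f$ by a constant times a character
$z^{m_0}$ of $X_\tau$. This adds $m_0\in U$ to $\eta$ and to all exponents. So
$\hat L$, $\hat U$, $h_v$, $\hat T$ and $\theta$ do not depend on $\sigma$.

With exterior powers taken over $\kk$, put
\[
P^j=\ext^{j+1}\hat L\big/\ext^{j+1}U,\qquad N^j=\ext^j\hat L\big/\ext^j\hat U .
\]
If $C$ is a complement of $\hat U$ in $\hat L$, then
$N=\ext\hat U\otimes\ext^{\ge1}C$. So $N$ is free over the exterior algebra of any
subspace of $\hat U$. The common kernel of the contractions $\iota(h_v)$ on
$\ext^{j+1}\hat L$ is $\ext^{j+1}U$. Hence we can regard $P^j$ as a space of
tuples,
\begin{equation}\label{tuples}
P^j\hookrightarrow\bigoplus_{v\to\tau}\ext^jL_v,\qquad
\beta\longmapsto(\iota(h_v)\beta)_v .
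\end{equation}
We define $\shQ^\bullet_\tau$ to be the complex
\[
\shO_{X_\tau}\otimes P^r\xrightarrow{\ \theta\wedge\ }
\shO_{X_\tau}(Z_\tau)\otimes N^{r+2}\xrightarrow{\ \theta\wedge\ }
\shO_{X_\tau}(2Z_\tau)\otimes N^{r+3}\xrightarrow{\ \theta\wedge\ }\cdots,
\]
starting in degree zero. We add the index $\tau$ to $\hat L$, $U$, $P$ and $N$ when
several cells are involved. For $e:\tau\to\tau'$ put
$\shE^r_e=\shE^r_\tau|_{X_{\tau'}}$ and
$\shQ^\bullet_e=\shQ^\bullet_\tau|_{X_{\tau'}}$.

\begin{proposition}\label{resolution}
The complex $\shQ^\bullet_e$ is a resolution of $\shE^r_e$ by sheaves without
higher cohomology. The sheaf $\shE^r_e$ is locally free. It consists of the forms
in $\ext^rG_{\tau'}$ that are regular in the frames of all $v\to\tau$. In
particular,
\[
\Gamma(X_{\tau'},\shE^r_e)=I^r_e\qquad\text{and}\qquad
\shE^r_{\tau'}\subseteq\shE^r_e .
\]
\end{proposition}

\begin{proof}
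Globally generated line bundles on a complete toric variety have no higher
cohomology \cite[\S3.5]{Fu}. The other claims are clear if $Z_\tau=\emptyset$, so
let $Z_\tau\ne\emptyset$. The complex $\shQ^\bullet_\tau$ is exact in positive
degrees by Lemma~\ref{koszul}\,a), because $P^r\to N^{r+1}$ is surjective.

We determine the kernel of the first differential at the generic point. Let
$\alpha\in\ext^rG_\tau$. The $\alpha_v$ are lifts of $\alpha$ to
$\kk(X_\tau)\otimes\ext^r\hat L$, and any two lifts differ by a multiple of
$\theta$. So $\beta=\theta\wedge\alpha_v$ does not depend on $v$. It satisfies
$\theta\wedge\beta=0$ and $\iota(h_v)\beta=\alpha_v$ for all $v$. Thus the tuple
$(\alpha_v)$ lies in the kernel.

Conversely, let $\beta\in\kk(X_\tau)\otimes\ext^{r+1}\hat L$ satisfy
$\theta\wedge\beta\in\kk(X_\tau)\otimes\ext^{r+2}\hat U$. Fix $v$. In the identity
\[
\beta=\theta\wedge\iota(h_v)\beta+\iota(h_v)(\theta\wedge\beta),
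\]
the last term lies in $\kk(X_\tau)\otimes\ext^{r+1}U$. So the class of $\beta$ is
the tuple of the form $\alpha$ with $\alpha_v=\iota(h_v)\beta$. Hence the generic
kernel is $\ext^rG_\tau$. By \eqref{tuples}, the kernel itself is $\shE^r_\tau$.

A bounded complex of vector bundles that is exact in positive degrees splits
locally, as one sees by starting from its right end. So $\shE^r_\tau$ is a
subbundle of $\shQ^0_\tau$, and the resolution stays exact on $X_{\tau'}$. In
particular, $\shE^r_e$ is a subbundle of
$\shO_{X_{\tau'}}\otimes\bigoplus_{v\to\tau}\ext^rL_v$. Its generic stalk is
$\ext^rG_{\tau'}$, because $\shZ$ does not contain $X_{\tau'}$. A subbundle
consists of all regular sections that lie in its generic stalk, and this is the
asserted description. Finally, global regular coefficients are constant.
\end{proof}

\subsection{Exactness of the barycentric complex}
We need the following standard fact, cf.\ \cite[App.~A]{GS1}. Direct images under
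the finite maps between the spaces are omitted from the notation.

\begin{lemma}\label{structure}
The following complexes on $X$ and on $X_\tau$ are exact:
\begin{gather}
0\to\shO_X\to\bigoplus_{\tau_0}\shO_{X_{\tau_0}}\to
\bigoplus_{\tau_0\to\tau_1}\shO_{X_{\tau_1}}\to\cdots,\label{OX}\\
\shO_{X_\tau}\to\bigoplus_{\tau\to\tau_1}\shO_{X_{\tau_1}}\to
\bigoplus_{\tau\to\tau_1\to\tau_2}\shO_{X_{\tau_2}}\to\cdots.\label{Otau}
\end{gather}
\end{lemma}

\begin{proof}
On a chart $V(\sigma)$, both complexes are graded by $m\in M_\sigma$. Let $\mu$ be
the face of $\sigma$ where $m$ is minimal. By (F1), the degree $m$ part of
\eqref{OX} is the augmented cochain complex of the poset of faces of $\mu$. The
degree $m$ part of \eqref{Otau} is zero beyond the first term unless
$\tau\subsetneq\mu$. In that case it is the augmented cochain complex of the poset
of faces of $\mu$ that properly contain $\tau$. Both posets have the greatest
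element $\mu$, so they are contractible.
\end{proof}

\begin{proposition}\label{exact}
We have $\Omega^r_\tau=\shE^r_\tau$ and
$\SC^p(\Omega^r)=\bigoplus_{\tau_0\to\dots\to\tau_p}\shE^r_e$. The complex
$\SC^\bullet(\Omega^r)$ is a resolution of $\Omega^r$.
\end{proposition}

\begin{proof}
By Proposition~\ref{resolution}, the sheaves
$\SD^p=\bigoplus_{\tau_0\to\dots\to\tau_p}\shE^r_e$ form a complex under the
barycentric differential. Let $\shG$ be the kernel of $\SD^0\to\SD^1$.

\emph{Step 1: $\SD^\bullet$ resolves $\shG$.} The chains with $\dim\tau_0\le c$
span a subcomplex $\SD_c^\bullet$. Up to sign, the quotient
$\SD^\bullet_c/\SD^\bullet_{c-1}$ is the sum, over the cells $\tau$ of dimension
$c$, of the complexes \eqref{Otau} tensored with $\shE^r_\tau$. Since $\shE^r_\tau$
is locally free, these are exact in positive degrees. Hence so are all
$\SD^\bullet_c$, including $\SD^\bullet$.

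\emph{Step 2: $\shG=\Omega^r$.} Away from $\shZ$, this follows by tensoring
\eqref{OX} with the vector bundle $\Omega^r$. Since $\Omega^r$ is a direct image
from $X\setminus\shZ$, we obtain a map $\shG\to\Omega^r$. It is injective, because
$\SD^0$ has no sections supported on $\shZ$. Let $\alpha$ be a local section of
$\Omega^r$. Its coefficients on $X_v$ in the frame $L_v$ are regular outside
$q_v^{-1}(\shZ)$. This set has codimension at least two and $X_v$ is normal, so
they are regular everywhere. The restrictions of $\alpha$ to the strata therefore
lie in the sheaves $\shE^r_\tau$. They form a section of $\shG$ that maps to
$\alpha$.

\emph{Step 3: $\Omega^r_\tau=\shE^r_\tau$.} Step~2 gives a map
$q_\tau^*\Omega^r\to\shE^r_\tau$ that is an isomorphism away from $\shZ$. So its
kernel is the torsion subsheaf. Let $x\in\Int X_\tau$ and $c=\dim\tau$. The only
chain with $\dim\tau_0\ge c$ that contributes to the stalk at $x$ is $(\tau)$.
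Thus there is an exact sequence of complexes
\[
0\to\SD^\bullet_{c-1,x}\to\SD^\bullet_x\to\shE^r_{\tau,x}\to0 .
\]
The first complex has no $H^1$ by Step~1, so $\Omega^r_x\to\shE^r_{\tau,x}$ is
surjective. Hence $q_\tau^*\Omega^r/\Tors$ agrees with $\shE^r_\tau$ outside
$D_\tau\cap q_\tau^{-1}(\shZ)$. This set has codimension at least two in the normal
variety $X_\tau$, and $\shE^r_\tau$ is locally free. So
$\Omega^r_\tau=\shE^r_\tau$. As the $\shE^r_e$ have no torsion, we conclude that
$\SC^\bullet(\Omega^r)=\SD^\bullet$.
\end{proof}

\subsection{Maps between strata}

\begin{lemma}\label{maps}
For $e:\tau\to\tau'$, the inclusion $\shE^r_{\tau'}\subseteq\shE^r_e$ extends
canonically to a map of complexes
$\phi_e:\shQ^\bullet_{\tau'}\to\shQ^\bullet_e$. These maps are compatible with
composition.
\end{lemma}

\begin{proof}
In degree zero, both complexes consist of tuples, and we let $\phi_e$ keep the
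entries at the vertices of $\tau$.

Let $e$ be singular, so that $Z_e=Z_{\tau'}$. Use the same $\sigma$ for both cells.
Restriction of forms takes $L_v$ to $L_v$ and $\eta$ to $\eta$. So it is an
isomorphism
\begin{equation}\label{same}
\hat L_\tau\cong\hat L_{\tau'}
\end{equation}
that respects $\theta$ and the $h_v$ for $v\to\tau$. Under it,
$U_{\tau'}\subseteq U_\tau$ and $\hat U_{\tau'}\subseteq\hat U_\tau$. We define
$\phi_e$ by the quotient maps $P_{\tau'}\to P_\tau$ and $N_{\tau'}\to N_\tau$. This
is a map of complexes, and in degree zero it is the one prescribed above.

Let $e$ be non-singular. By \eqref{agree}, the frames of all $v\to\tau$ coincide on
$X_{\tau'}$. If $Z_{\tau'}\neq\emptyset$, the corresponding $h_v$ coincide as well.
So the entries that we keep all express the same form, and $\phi_e$ maps
$\shQ^0_{\tau'}$ into $\shE^r_e$. We obtain a map of complexes by putting
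$\phi_e=0$ in positive degrees.

Compatibility with composition is clear in degree zero. In positive degrees it
follows from \eqref{comp}.
\end{proof}

If $\hat e=g'\circ e\circ g$, then $\phi_g$ and restriction along $g'$ give a map
$\shQ^\bullet_e\to\shQ^\bullet_{\hat e}$. Taking alternating sums of these maps, we
obtain a double complex
\[
Q^{p,l}=\bigoplus_{\tau_0\to\dots\to\tau_p}\Gamma(X_{\tau_p},\shQ^l_e).
\]
By Propositions~\ref{resolution} and~\ref{exact}, its columns are the global
sections of compatible acyclic resolutions of the $\SC^p(\Omega^r)$. So its
spectral sequence for the filtration by $p$ is, from $E_1$ on, the one in
Theorem~\ref{main}.

\subsection{The \texorpdfstring{$E_1$}{E1} term}

\begin{proof}[Proof of Theorem~\ref{main}, a)]
The first claim is part of Proposition~\ref{exact}. By
Proposition~\ref{resolution} and Lemma~\ref{invariant}, the row $E_1^{\bullet,0}$
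is the \v Cech complex of $\shF^r$ from \S\ref{specseq}. This gives the formulas
for $E_1^{p,0}$ and $E_2^{p,0}$.

Let $q>0$ and $e:\tau\to\tau'$. If $e$ is not singular, then $\shE^r_e$ is a
trivial bundle by \eqref{agree}. So $H^q(X_{\tau'},\shE^r_e)$ and $R(Z_e)_q$ both
vanish. Let $e$ be singular. Write $\hat T_e\subseteq\hat U_\tau$ for the space
$\hat T$ of $Z_e$, and put
\[
N_e=\{\beta\in N_\tau\mid\hat T_e\wedge\beta=0\}.
\]
Since $P^r_\tau\to N_\tau^{r+1}$ is surjective, Lemma~\ref{koszul}\,b) gives
\begin{equation}\label{Hq}
H^q(X_{\tau'},\shE^r_e)=H^q\,\Gamma(X_{\tau'},\shQ^\bullet_e)
=R(Z_e)_q\otimes N_e^{r+q+1}.
\end{equation}
The components of $\theta|_{X_{\tau'}}$ in a basis of $\hat T_e$ are linearly
independent. So $N_e^{j+1}$ is the kernel of
$N_\tau^{j+1}\to S(Z_e)_1\otimes N_\tau^{j+2}$. By Proposition~\ref{resolution},
applied with $j$ in place of $r$, its preimage in $P^j_\tau$ is $I^j_e$. The kernel
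of $P^j_\tau\to N^{j+1}_\tau$ is represented by $\eta\wedge\ext^jU_\tau$, and
\eqref{tuples} identifies it with $\ext^jU_\tau$. Moreover, $U_\tau=I^1_e$ by
\eqref{same}. With Lemma~\ref{invariant} and \eqref{wedge}, we find
\[
N_e^{j+1}=\frac{I^j_e}{\ext^jI^1_e}
=\frac{\Gamma(W_e,\shF^j)}{\Gamma(W_e,\ext^j\shF^1)} .
\]
Together with \eqref{Hq}, this is the formula for $E_1^{p,q}$. If $e$ and $\hat e$
are singular, the map $\shQ^\bullet_e\to\shQ^\bullet_{\hat e}$ restricts the
coefficients and acts on $N_e^{j+1}$ through $I^j_e\to I^j_{\hat e}$. This
describes $d_1$.
\end{proof}

\subsection{Degeneration}

\begin{proof}[Proof of Theorem~\ref{main}, b)]
The Newton polytope of each $Z_e$ is a point or a face of some
$\check\Delta_\omega$. So it is a simplex, and Proposition~\ref{split} applies.
Define subspaces $\Theta^l_e\subseteq\Gamma(X_{\tau'},\shQ^l_e)$ by
$\Theta^0_e=I^r_e$ and, for $l>0$,
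\[
\Theta^l_e=\begin{cases}A(Z_e)_l\otimes N_e^{r+l+1}&\text{if $e$ is singular,}\\
0&\text{otherwise.}\end{cases}
\]
By the previous proof, $\Theta^l_e$ consists of cocycles and maps isomorphically
onto $H^l(X_{\tau'},\shE^r_e)$.

We check that the maps $\shQ^\bullet_e\to\shQ^\bullet_{\hat e}$ take $\Theta^l_e$
into $\Theta^l_{\hat e}$. Only the case of a singular $e$ and $l>0$ needs an
argument. If $\hat e=g'\circ e$, restriction takes $A(Z_e)_l$ into
$A(Z_{\hat e})_l$. This space is zero if $\hat e$ is not singular. Otherwise we
have $\hat T_{\hat e}\subseteq\hat T_e$, and so $N_e\subseteq N_{\hat e}$. If
$\hat e=e\circ g$, then $\phi_g$ is zero in degree $l$ unless $g$ is singular. In
that case $Z_{\hat e}=Z_e$ and $\hat T_{\hat e}=\hat T_e$. The quotient map
defining $\phi_g$ is $\ext\hat T_e$-linear, so it takes $N_e$ into $N_{\hat e}$.

Thus the spaces $\Theta^{p,l}=\bigoplus_{\tau_0\to\dots\to\tau_p}\Theta^l_e$ form a
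double subcomplex of $Q^{\bullet,\bullet}$ whose differential in the $l$-direction
is zero. The inclusion is an isomorphism on $E_1$, hence on all later pages and on
total cohomology. The total complex of $\Theta^{\bullet,\bullet}$ is the direct sum
of its rows. So the spectral sequence degenerates at $E_2$, and
\[
H^k(X,\Omega^r)=\bigoplus_{p+q=k}H^p(\Theta^{\bullet,q})
=\bigoplus_{p+q=k}E_2^{p,q}.\qedhere
\]
\end{proof}

\end{document}
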